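\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,a4}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\arccosh}{arccosh}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Path-space moderate deviations for the random field Curie-Weiss
model via a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short probabilistic proof of the path-space moderate
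deviation principles of Collet and Kraaij for the random field Curie-Weiss
model. It covers the non-critical phases, the critical curve, the
tri-critical point and size-dependent parameters. At criticality, an
explicit change of variables removes the fast order parameter from the
drift, up to a factor close to one. The results then follow by contraction
from the moderate deviations of a compound Poisson process. We also
determine exactly for which initial conditions the critical results hold.
\medskip

\noindent\emph{Keywords:} moderate deviations $\cdot$ mean-field spin
systems $\cdot$ quenched disorder $\cdot$ separation of time scales
$\cdot$ contraction principle
\end{abstract}

\section{Introduction}

Mean-field spin systems are among the few models in which the fluctuations
of a sum of dependent variables can be followed across a phase transition.
For the Curie-Weiss model, the limit laws at equilibrium go back to Ellis
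and Newman \cite{ElNe78}. Moderate deviations were established in
\cite{EiLo04} for the Gibbs measure and in \cite{CoKr17} for the Glauber
dynamics.

Adding an i.i.d.\ external field gives the \emph{random field Curie-Weiss
model}. For a symmetric two-valued field, its phase diagram contains a
curve of second-order transitions that ends in a tri-critical point
\cite{SaWr85}. Equilibrium fluctuations and moderate deviations are treated
in \cite{AdMPe91} and \cite{LoMe12}. For the dynamics, large deviations are
found in \cite{DaPdHo96}, and normal and critical fluctuations in
\cite{CoDaP12}.

The intermediate dynamical scales were studied by Collet and Kraaij
\cite{CoKr18}. They proved seven moderate deviation principles for the
magnetization $m_n$ and the spin-field alignment $q_n$. The difficult cases
are the critical ones, where $q_n$ relaxes much faster than $m_n$ and still
contributes to its limiting drift. Their proof combines perturbed test
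functions \cite{PaStVa77} with the theory of Feng and Kurtz \cite{FK06}. It
involves a recursive calculus of correctors up to fourth order, cut-offs,
upper and lower limiting Hamiltonians, and a comparison principle for
viscosity solutions. Related models are handled by the same approach in
\cite{CGK20,CoKr20}. We know of no other proof of the critical results.

Here we prove these principles directly, for the same parameters and
scalings. The argument has three main features.

\begin{itemize}
\item The fast variable is eliminated by an identity. With
$\tau=\tanh(\beta B)$, the derivative of
\[
U(m,q)=\beta^{-1}\sinh(\beta m)\,e^{-\beta\tau(q-\tau)}
\]
along the macroscopic flow is $e^{-\beta\tau(q-\tau)}h(m)$, where $h$ is an
explicit function of $m$ alone. All the critical rate functions are read
off from three Taylor coefficients of $h$. We only need to know that $q_n$
is close to $\tau$, without any rate.

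\item The only path-space large deviation principle we import is the
classical one for a compound Poisson process. The remaining tools are one
exponential martingale, Gronwall's lemma and the contraction principle.

\item The critical statements of \cite{CoKr18} display no hypothesis on
$q_n(0)$, and without one they fail (Remark~\ref{rmk:initial}). The proof
given there uses exponential tightness of the rescaled initial pair. We
work under a weaker condition, and show that it is necessary as well as
sufficient.
\end{itemize}

The general tools are not new. Driving a density dependent chain by Poisson
noise goes back to Kurtz \cite{Ku78}, and contracting through the solution
map to Freidlin and Wentzell \cite{FW98}. Pardoux \cite{Pa20} obtains
moderate deviations near a stable equilibrium by freezing the jump rates,
as we do, and our non-critical argument is close to his; see also Xue
\cite{Xu19}. Applying It\^o's formula to a function that is constant along
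the fast flow is the idea of Katzenberger \cite{Ka91}. Our estimate on
$q_n$ is in the spirit of the collapsing processes of
\cite{CoEi88,CoDaP12}. What we add is the closed-form variable $U$, the
proof built on it, and the sharp initial condition.

Section~\ref{sec:model} contains the statements. Section~\ref{sec:noise}
isolates the noise and settles the non-critical regimes.
Sections~\ref{sec:critical} and~\ref{sec:initial} deal with criticality.
The contraction argument, which is common to all regimes, is given in
Appendix~\ref{app}.

\section{Model and main results}\label{sec:model}

\subsection{Notation and definitions}

Fix a speed $r_n\to\infty$. A large deviation principle (LDP) is always
meant with a good rate function. We write $D=D_{\bR^d}(\bR^+)$ for the
Skorokhod space, $\AC$ for the set of locally absolutely continuous paths,
and $\|w\|_T=\sup_{t\le T}|w(t)|$.

\begin{definition}
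A sequence of random vectors $\xi_n$ is \emph{negligible} if
$r_n^{-1}\log\PR[|\xi_n|>\delta]\to-\infty$ for every $\delta>0$.
\end{definition}

Deterministic null sequences are negligible. Negligibility is preserved by
sums, by positive powers of the modulus, and by multiplication with an
exponentially tight sequence. We use four standard facts about sequences in
Polish spaces \cite[Sects.~4.1--4.2]{DZ98}. An LDP implies exponential
tightness. Two independent sequences with LDPs satisfy a joint LDP with the
sum of the rate functions. LDPs are transported by continuous maps (the
contraction principle). Exponentially equivalent sequences satisfy the same
LDP; in $D$ this applies when $\|\xi_n-\zeta_n\|_T$ is negligible for all
$T$.

\begin{definition}
A sequence of processes $\xi_n$ is \emph{regular} if $\|\xi_n\|_T$ is
exponentially tight for every $T$, and $\|\xi_n-\xi_n(0)\|_{\varepsilon_n}$
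is negligible whenever $\varepsilon_n\to0$.
\end{definition}

An exponentially tight sequence in $D$ is regular, because a compact subset
of $D$ is uniformly bounded on $[0,T]$ and equicontinuous at $t=0$.

The letter $C$ denotes positive constants that do not depend on $n$. These
constants, and the bounds implicit in $O(\cdot)$ and $o(1)$, are
deterministic once the field is fixed.

\subsection{Microscopic and macroscopic description of the model}

Let $\beta,B>0$ and let $\eta_1,\eta_2,\dots$ be i.i.d.\ with law
$\mu=\frac12(\delta_{-1}+\delta_1)$. For $\sigma\in\{-1,1\}^n$ put
\[
m_n=\frac1n\sum_{i=1}^n\sigma_i,\qquad
q_n=\frac1n\sum_{i=1}^n\sigma_i\eta_i,\qquad
\overline\eta_n=\frac1n\sum_{i=1}^n\eta_i .
\]
Given $\eta$, spin $i$ flips at rate $e^{-\beta\sigma_i(m_n+B\eta_i)}$.
Probabilities, including those in the hypotheses on the initial law, are
conditional on $\eta$.

Let $j=(j_1,j_2)$ range over $\{-1,1\}^2$. Flipping a spin with
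$(\sigma_i,\sigma_i\eta_i)=-j$ moves $(m_n,q_n)$ by $2j/n$. Counting these
spins shows that $(m_n,q_n)$ is a Markov chain in $[-1,1]^2$ which, from
$z=(m,q)$, makes this jump at rate $n\lambda_{n,j}(z)$, where
\begin{equation}\label{eq:rates}
\lambda_{n,j}(z)=\tfrac14\,(1+j_1j_2\overline\eta_n-j_1m-j_2q)\,
e^{\beta(j_1m+j_2B)}.
\end{equation}
Let $\lambda_j$ be the same expression with $0$ in place of
$\overline\eta_n$. Set
\[
c=\cosh(\beta B),\qquad \tau=\tanh(\beta B).
\]
The macroscopic dynamics is $\dot z=F(z)$ with $F=2\sum_j j\lambda_j$, that
is,
\begin{equation}\label{eq:F}
F(m,q)=2c\begin{pmatrix}
(1-\tau q)\sinh(\beta m)-m\cosh(\beta m)\\
-(q-\tau)\cosh(\beta m)-\tau m\sinh(\beta m)
\end{pmatrix}.
\end{equation}
A point $z_*=(m_*,q_*)$ is stationary if and only if
$m_*\pm q_*=\tanh\beta(m_*\pm B)$. At such a point the rates and the noise
covariance are
\[
\lambda_j^*:=\lambda_j(z_*)=\frac1{4\cosh\beta(j_1m_*+j_2B)},\qquad
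\Sigma:=4\sum_j\lambda_j^*\,jj^{\intercal},
\]
and $\Sigma$ is positive definite. The paramagnetic point $z_*=(0,\tau)$ is
always stationary. There $\Sigma=\frac4c\,\mathrm{Id}$ and
$DF(z_*)=\mathrm{diag}\big(2(\beta-c^2)/c,\,-2c\big)$. The \emph{critical
curve} is $\beta=c^2$, and its point with $\beta=\frac32$ is the
\emph{tri-critical point}.

\subsection{Main results}

Time is accelerated by a factor $b_n^\nu$, with $\nu\in\{0,2,4\}$. We
assume throughout that $b_n>0$ and
\begin{equation}\label{eq:growth}
b_n\to\infty,\qquad b_n^{2\nu+2}\,n^{-1}\log\log n\to0,
\end{equation}
and the speed is $r_n=nb_n^{-\nu-2}$. All rate functions have the form
\begin{equation}\label{eq:I}
I(\gamma)=\begin{cases}
I_0(\gamma(0))+\int_0^\infty\cL(\gamma(s),\dot\gamma(s))\,\dd s
&\text{if }\gamma\in\AC,\\
\infty&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}[Moderate deviations around a stationary point]
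\label{thm:noncritical}
Let $\nu=0$ and let $z_*$ be any stationary point. For almost every $\eta$
the following holds. If $b_n\big((m_n(0),q_n(0))-z_*\big)$ satisfies an LDP
with rate function $I_0$, then
$\{b_n((m_n(t),q_n(t))-z_*)\}_{t\ge0}$ satisfies the LDP on
$D_{\bR^2}(\bR^+)$ with rate function \eqref{eq:I}, where
\[
\cL(x,v)=\tfrac12\big\langle\Sigma^{-1}(v-DF(z_*)x),\,v-DF(z_*)x\big\rangle .
\]
\end{theorem}

We turn to criticality. Let $\beta=c^2$ with $1<\beta\le\frac32$, and run
the system of size $n$ with parameters $\beta_n=\beta+\kappa_n$ and
$B_n=B+\theta_n$. For $\kappa,\theta\in\bR$ write
\[
\ell=\frac2c\big[(1-2\beta B\tau)\kappa-2\beta^2\tau\,\theta\big].
\]
We distinguish three regimes, each with its own limiting drift $V$.
\begin{enumerate}[(i)]
\item \emph{Near the critical curve:} $\nu=2$,
$b_n^2(\kappa_n,\theta_n)\to(\kappa,\theta)$, and
\[
V(x)=\ell x+\tfrac23\beta(2\beta-3)c\,x^3 .
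\]
\item \emph{Near the tri-critical point, along the curve:} $\nu=4$,
$\beta=\frac32$, $b_n^2(\kappa_n,\theta_n)\to(\kappa,\theta)$,
$\beta_n=\cosh^2(\beta_nB_n)$ for all $n$, and
\[
V(x)=\sqrt6\,\kappa x^3-\tfrac9{10}\sqrt{\tfrac32}\,x^5 .
\]
\item \emph{Near the tri-critical point, from any direction:} $\nu=4$,
$\beta=\frac32$, $b_n^4(\kappa_n,\theta_n)\to(\kappa,\theta)$, and
\[
V(x)=\ell x-\tfrac9{10}\sqrt{\tfrac32}\,x^5 .
\]
\end{enumerate}

\begin{theorem}[Moderate deviations: critical curve and tri-critical point]
\label{thm:critical}
Consider one of the regimes (i)--(iii). For almost every $\eta$ the
following holds. Suppose that $b_nm_n(0)$ satisfies an LDP with rate
function $I_0$. Then $\{b_nm_n(b_n^\nu t)\}_{t\ge0}$ satisfies the LDP on
$D_\bR(\bR^+)$ with rate function \eqref{eq:I} and
\[
\cL(x,v)=\frac{\cosh(\beta B)}8\,|v-V(x)|^2
\]
if and only if
\begin{equation}\label{eq:initial}
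b_nm_n(0)\,\big(q_n(0)-\tanh(\beta B)\big)\quad\text{is negligible.}
\end{equation}
In particular, the LDP holds whenever $q_n(0)-\tanh(\beta B)$ is
negligible.
\end{theorem}

\begin{remark}[Correspondence with \cite{CoKr18}]
We use the numbering of the arXiv version. Theorem~\ref{thm:noncritical}
contains Theorems~2.6 and~2.7 there: in the notation of that paper,
$\Sigma=2\mathbb G_1$ and
$DF(z_*)=\beta\hat{\mathbb G}_1-2\mathbb B$. Regimes (i), (ii) and (iii)
correspond to Theorems~2.10, 2.11 and~2.12. Taking $\kappa_n=\theta_n=0$ in
(i) and (iii) gives Theorems~2.8 and~2.9. To compare the constants, put
$A=\arccosh\sqrt{3/2}$. At the tri-critical point,
\[
\ell=\tfrac23\big(\sqrt6-2\sqrt2A\big)\kappa-3\sqrt2\,\theta .
\]
The constraint in (ii) forces $\ell=0$, so that there
$\sqrt6\,\kappa=2\sqrt2A\kappa+\frac9{\sqrt2}\theta$.
\end{remark}

\begin{remark}[The initial alignment]\label{rmk:initial}
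The proof in \cite{CoKr18} relies on exponential tightness of
$b_n(q_n(0)-\tau)$, which is assumed in Proposition~4.18 there. This makes
$q_n(0)-\tau$ negligible and so implies \eqref{eq:initial}. Some such
hypothesis is indispensable. Deterministic initial states with
$b_nm_n(0)\to1$ and $q_n(0)\to0$ satisfy the LDP at time zero but violate
\eqref{eq:initial}. As Section~\ref{sec:initial} shows, their magnetization
is multiplied by $e^{\beta\tau^2}$ within a vanishing rescaled time. Thus
Theorem~\ref{thm:critical} covers every case in which the critical
statements of \cite{CoKr18} are true as printed.
\end{remark}

\section{Decomposition of the dynamics and moderate deviations in the
non-critical regimes}\label{sec:noise}

By \eqref{eq:growth} and the law of the iterated logarithm, almost surely
\begin{equation}\label{eq:small}
b_n^{\nu+1}\big(|\overline\eta_n|+n^{-1}\big)\to0 .
\end{equation}
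From now on we fix such an $\eta$; the disorder plays no further role. We
allow parameters $(\beta_n,B_n)\to(\beta,B)$. The rates $\lambda_{n,j}$ are
then taken at $(\beta_n,B_n)$, and so are $F_n$, $c_n$ and $\tau_n$. The
stationary point $z_*$ refers to $(\beta,B)$.

\subsection{Freezing the noise}

Put $N_n=nb_n^\nu$. Let $\pi_j$ be independent Poisson random measures on
$\bR^+\times\bR^+$ with intensity $N_n\,\dd s\,\dd u$, independent of the
initial state, and let $\tilde\pi_j$ be the compensated measures. We
realize the accelerated chain
\[
Z_n(t)=\big(m_n(b_n^\nu t),\,q_n(b_n^\nu t)\big)
\]
by letting it jump by $2j/n$ at each atom $(s,u)$ of $\pi_j$ with
$u\le\lambda_{n,j}(Z_n(s-))$. The \emph{frozen noise} is
\[
W_n(t)=\frac{b_n}n\sum_j2j\;\tilde\pi_j\big((0,t]\times[0,\lambda_j^*]\big).
\]
It is independent of $Z_n(0)$. It has the law of
$(r_nN_n)^{-1/2}S(N_n\,\cdot)$, where $S$ is a centered compound Poisson
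process with bounded jumps and covariance $\Sigma$. Since
$r_n/N_n=b_n^{-2\nu-2}\to0$, Theorem~\ref{thm:levy} applies to $W_n$, and
also to its first coordinate $W_n^1$.

The errors made by freezing are of the form
\[
M_n[g](t)=\frac{b_n}n\sum_j\int_{(0,t]\times\bR^+}g_j(s,u)\,
\tilde\pi_j(\dd s,\dd u),
\]
with real predictable integrands $g_j$ that may depend on $n$.

\begin{lemma}\label{lem:mart}
Suppose that $|g_j(s,u)|\le C\,\one_{\{u\le C\}}$ and that
$Q_n=\sum_j\int_0^T\!\int_0^\infty g_j^2\,\dd u\,\dd s$ is negligible. Then
$\|M_n[g]\|_T$ is negligible.
\end{lemma}

\begin{proof}
Fix $\alpha>0$ and let $a_n=\alpha r_nb_n/n=\alpha b_n^{-\nu-1}$. The
process
\[
\exp\Big\{\alpha r_nM_n[g](t)-N_n\sum_j\int_0^t\!\!\int_0^\infty
\big(e^{a_ng_j}-1-a_ng_j\big)\,\dd u\,\dd s\Big\}
\]
is a positive martingale of mean one. We have $a_n\to0$, and
$e^x-1-x\le x^2$ for $|x|\le1$. So for large $n$ and $t\le T$ the
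subtracted term is at most $N_na_n^2Q_n=\alpha^2r_nQ_n$. The maximal
inequality, applied for $g$ and for $-g$, gives
\[
\PR\big[\|M_n[g]\|_T>\delta\big]\le
\PR[Q_n>\alpha^{-2}]+2e^{-r_n(\alpha\delta-1)} .
\]
As $\alpha$ is arbitrary, the claim follows.
\end{proof}

\begin{lemma}[Chain rule]\label{lem:chain}
Let $f_n\to f$ in $C^2$ on compact subsets of $\bR^2$, and let $T_n\le T$
be stopping times. Define $R_n$ by
\begin{multline}\label{eq:chain}
b_nf_n(Z_n(t))=b_nf_n(Z_n(0))
+b_n^{\nu+1}\int_0^t\ip{F_n}{\nabla f_n}(Z_n(s))\,\dd s\\
+\ip{\nabla f(z_*)}{W_n(t)}+R_n(t).
\end{multline}
\begin{enumerate}[(a)]
\item The sequence $b_n^{-1}\|R_n\|_{T_n}$ is negligible.
\item If $\int_0^{T_n}|Z_n(s)-z_*|\,\dd s$ is negligible, then so is
$\|R_n\|_{T_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_{n,j}(z)=n[f_n(z+2j/n)-f_n(z)]=2\ip{j}{\nabla f_n(z)}+O(1/n)$.
By \eqref{eq:rates},
\[
\sum_j\lambda_{n,j}\Delta_{n,j}
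=\ip{F_n}{\nabla f_n}+O(|\overline\eta_n|+1/n).
\]
Write the increment of $b_nf_n(Z_n)$ as the sum of its jumps, and
compensate. By \eqref{eq:small} we get $R_n=M_n[g]+o(1)$ on $[0,T_n]$, with
\[
g_j(s,u)=\one_{\{s\le T_n\}}\Big(\Delta_{n,j}(Z_n(s-))\,
\one_{\{u\le\lambda_{n,j}(Z_n(s-))\}}
-2\ip{j}{\nabla f(z_*)}\,\one_{\{u\le\lambda_j^*\}}\Big).
\]
These integrands satisfy the bound in Lemma~\ref{lem:mart}, and applying
that lemma to $g/b_n$ proves (a). Both
$|\Delta_{n,j}(z)-2\ip{j}{\nabla f(z_*)}|$ and
$|\lambda_{n,j}(z)-\lambda_j^*|$ are at most $C|z-z_*|+o(1)$. Hence
$Q_n\le C\int_0^{T_n}|Z_n-z_*|\,\dd s+o(1)$, and applying the lemma to $g$
proves (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:noncritical}}

Let $\xi_n=b_n(Z_n-z_*)$ and $T_n=T\wedge\inf\{t:|\xi_n(t)|\ge L\}$, for
$T,L>0$. Before $T_n$ we have $|Z_n-z_*|\le L/b_n$, and therefore
$b_nF(Z_n)=DF(z_*)\xi_n+O(1/b_n)$. Lemma~\ref{lem:chain}(b), applied to the
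two coordinates of $z-z_*$, yields
\[
\xi_n(t)=\xi_n(0)+\int_0^tDF(z_*)\,\xi_n(s)\,\dd s+W_n(t)+R_n(t)
\]
with $\|R_n\|_{T_n}$ negligible. Lemma~\ref{lem:transfer}(b) concludes the
proof.\qed

\section{A slow coordinate and moderate deviations at criticality}
\label{sec:critical}

We now work in the setting of Theorem~\ref{thm:critical}, with
$z_*=(0,\tau)$. Condition \eqref{eq:initial} is not assumed for the moment.

\subsection{The change of variables}

The field \eqref{eq:F} is affine in $q$, and the coefficient of $q$ is
parallel to $(\tau\sinh\beta m,\cosh\beta m)$. A first integral of this
direction field is
\[
U(m,q)=\beta^{-1}\sinh(\beta m)\,e^{-\beta\tau(q-\tau)} .
\]

\begin{lemma}\label{lem:U}
For all $\beta,B>0$ we have
$\ip{F}{\nabla U}(m,q)=e^{-\beta\tau(q-\tau)}h(m)$, where
\[
h(m)=\frac1c\big[\sinh(2\beta m)-m\cosh(2\beta m)+(1-2c^2)m\big].
\]
Let $U_n,h_n$ denote these functions at $(\beta_n,B_n)$. In each of the
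regimes (i)--(iii),
\begin{equation}\label{eq:hV}
b_n^{\nu+1}h_n(x/b_n)\to V(x)\quad\text{uniformly on compact sets.}
\end{equation}
\end{lemma}

\begin{proof}
We have
$\nabla U=e^{-\beta\tau(q-\tau)}(\cosh\beta m,\,-\tau\sinh\beta m)$. In the
scalar product of the last vector with \eqref{eq:F} the terms in $q$
cancel, and what is left is
\[
2c\big[(1-\tau^2)\sinh\beta m\cosh\beta m-m\cosh^2\beta m
+\tau^2m\sinh^2\beta m\big].
\]
Since $1-\tau^2=c^{-2}$, this equals $h(m)$. Expanding $\sinh$ and $\cosh$,
we find that, up to an error $O(b_n^{\nu-6})$ on compact sets,
$b_n^{\nu+1}h_n(x/b_n)$ equals
\[
\frac2{c_n}\Big[b_n^\nu(\beta_n-c_n^2)\,x
+b_n^{\nu-2}\,\frac{\beta_n^2}3(2\beta_n-3)\,x^3
+b_n^{\nu-4}\,\frac{\beta_n^4}{15}(2\beta_n-5)\,x^5\Big].
\]
Because $\beta=c^2$,
\[
\beta_n-c_n^2=(1-2\beta B\tau)\kappa_n-2\beta^2\tau\,\theta_n
+O(\kappa_n^2+\theta_n^2).
\]
So the coefficient of $x$ tends to $\ell$ in (i) and (iii), while it
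vanishes in (ii). In (i), the coefficient of $x^3$ tends to
$\frac23\beta(2\beta-3)c$ and that of $x^5$ to zero. In (ii) and (iii) we
have $2\beta_n-3=2\kappa_n$, so the coefficient of $x^3$ tends to
$3\kappa/c=\sqrt6\,\kappa$ and to zero, respectively. That of $x^5$ tends
to $-27/(20c)=-\frac9{10}\sqrt{3/2}$.
\end{proof}

We consider the three processes
\[
X_n(t)=b_nm_n(b_n^\nu t),\qquad Y_n(t)=q_n(b_n^\nu t)-\tau_n,\qquad
\hat X_n(t)=b_nU_n(Z_n(t)).
\]
Since $|m_n|\le1$ and $|Y_n|\le2$, at all times
\begin{gather}
C^{-1}|X_n|\le|\hat X_n|\le C|X_n|,\qquad
\big|\hat X_n-X_ne^{-\beta_n\tau_nY_n}\big|\le Cb_n^{-2}|X_n|^3,
\label{eq:compare}\\
|\hat X_n-X_n|\le C|X_nY_n|+Cb_n^{-2}|X_n|^3 .\label{eq:compare2}
\end{gather}
Given $T,L>0$, let $T_n=T\wedge\inf\{t:|\hat X_n(t)|\ge L\}$. Constants may
now depend on $T$ and $L$.

\subsection{Relaxation of the fast variable}

Let $\rho_n(T)\ge0$ be the smallest number such that
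\begin{equation}\label{eq:rho}
Y_n(t)^4+b_n^\nu\int_s^tY_n(u)^4\,\dd u\le Y_n(s)^4+\rho_n(T)
\qquad\text{for all }0\le s\le t\le T .
\end{equation}

\begin{lemma}\label{lem:fast}
The sequences $\rho_n(T_n)$ and $\int_0^{T_n}|Y_n(s)|\,\dd s$ are
negligible.
\end{lemma}

\begin{proof}
Take $f_n=y^4$, with $y=q-\tau_n$. By \eqref{eq:F} and Young's inequality,
on $[-1,1]^2$,
\[
\ip{F_n}{\nabla f_n}\le-8y^4+C|y|^3m^2\le-y^4+Cm^8 .
\]
Before $T_n$ the magnetization is $O(1/b_n)$, by \eqref{eq:compare}. Divide
\eqref{eq:chain} by $b_n$ and subtract its values at times $t$ and $s$. As
$\nabla f(z_*)=0$, we obtain
\[
\rho_n(T_n)\le Cb_n^{\nu-8}+2b_n^{-1}\|R_n\|_{T_n},
\]
which is negligible by Lemma~\ref{lem:chain}(a). Then \eqref{eq:rho} gives
$\int_0^{T_n}Y_n^4\,\dd s\le b_n^{-\nu}(16+\rho_n(T_n))$, and H\"older's
inequality proves the second claim.
\end{proof}

\subsection{Moderate deviations of the slow variable}

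\begin{proposition}\label{prop:slow}
\begin{enumerate}[(a)]
\item The sequence $\hat X_n$ is regular. For every $T$, $\|X_n\|_T$ is
exponentially tight and $\rho_n(T)$ is negligible.
\item If $\|X_nY_n\|_T$ is negligible for every $T$, then $X_n$ satisfies
the LDP stated in Theorem~\ref{thm:critical}.
\end{enumerate}
\end{proposition}

\begin{proof}
Before $T_n$ we have $|Z_n-z_*|\le|Y_n|+o(1)$. By Lemma~\ref{lem:fast} we
may therefore apply Lemma~\ref{lem:chain}(b) with $f_n=U_n$. Note that
$\nabla U(z_*)=(1,0)$. Both $X_n$ and $\hat X_n$ are bounded before $T_n$,
so Lemma~\ref{lem:U} and \eqref{eq:compare2} show that the drift in
\eqref{eq:chain} is
\[
e^{-\beta_n\tau_nY_n}\,b_n^{\nu+1}h_n(X_n/b_n)
=V(\hat X_n)+O(|Y_n|)+o(1).
\]
By Lemma~\ref{lem:fast} once more,
\[
\hat X_n(t)=\hat X_n(0)+\int_0^tV(\hat X_n(s))\,\dd s+W_n^1(t)+\hat R_n(t),
\]
with $\|\hat R_n\|_{T_n}$ negligible for all $T$ and $L$. In each regime
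$V'$ is bounded above; in (i) this is where $\beta\le\frac32$ is used.
Moreover $\hat X_n(0)$ is exponentially tight, because $X_n(0)$ is. Hence
Lemma~\ref{lem:transfer} applies, with variance $\Sigma_{11}=4/c$.

Part (a) of that lemma says that $\hat X_n$ is regular, and then
$\|X_n\|_T$ is exponentially tight by \eqref{eq:compare}. Furthermore,
\[
\PR[\rho_n(T)>\delta]\le\PR[\rho_n(T_n)>\delta]
+\PR\big[\|\hat X_n\|_T\ge L\big],
\]
and letting $L\to\infty$ shows that $\rho_n(T)$ is negligible. This proves
(a).

Under the hypothesis of (b), \eqref{eq:compare2} makes
$\|\hat X_n-X_n\|_T$ negligible. Thus $\hat X_n(0)$ satisfies the LDP with
rate function $I_0$. Lemma~\ref{lem:transfer}(b) gives the required LDP for
$\hat X_n$, and hence for $X_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical} when $q_n(0)-\tau$ is
negligible]
By \eqref{eq:rho}, $\|Y_n\|_T^4\le Y_n(0)^4+\rho_n(T)$. So $\|Y_n\|_T$ is
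negligible, and Proposition~\ref{prop:slow}(b) applies.
\end{proof}

This already covers all the initial conditions treated in \cite{CoKr18}.

\section{General initial conditions}\label{sec:initial}

If $q_n(0)$ is far from $\tau$, the system goes through a short initial
layer during which $\hat X_n$ hardly moves. Let $\varepsilon_n=1/b_n$,
$T\ge1$ and $\rho_n=\rho_n(T)$. For $t\in[\varepsilon_n,T]$, average the
inequality $Y_n(t)^4\le Y_n(s)^4+\rho_n$ over $s\in[0,\varepsilon_n]$, and
bound the resulting integral by \eqref{eq:rho}. This gives
$Y_n(t)^4\le b_n^{1-\nu}(16+\rho_n)+\rho_n$. Since $\nu\ge2$ and
$\|X_n\|_T$ is exponentially tight,
\begin{equation}\label{eq:layer}
\sup_{\varepsilon_n\le t\le T}|X_n(t)Y_n(t)|\quad\text{is negligible.}
\end{equation}
Also, as $\tau_n\to\tau$, condition \eqref{eq:initial} is equivalent to
negligibility of $X_n(0)Y_n(0)$.

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
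Assume \eqref{eq:initial}. We have $|Y_n(t)|\le2$, and
$|Y_n(t)|\le|Y_n(0)|+\rho_n^{1/4}$ by \eqref{eq:rho}. Hence
\[
\|\hat X_nY_n\|_{\varepsilon_n}\le
2\|\hat X_n-\hat X_n(0)\|_{\varepsilon_n}
+|\hat X_n(0)Y_n(0)|+|\hat X_n(0)|\,\rho_n^{1/4}.
\]
The three terms are negligible, by Proposition~\ref{prop:slow}(a),
\eqref{eq:initial} and \eqref{eq:compare}. Together with \eqref{eq:compare}
and \eqref{eq:layer}, this verifies the hypothesis of
Proposition~\ref{prop:slow}(b), and the LDP follows.

For the converse, write $\approx$ for equality up to a negligible sequence.
Using in turn \eqref{eq:compare2} with \eqref{eq:layer}, the regularity of
$\hat X_n$, and \eqref{eq:compare}, we find for any initial alignment that
\[
X_n(\varepsilon_n)\approx\hat X_n(\varepsilon_n)\approx\hat X_n(0)
\approx X_n(0)\,e^{-\beta_n\tau_nY_n(0)} .
\]
If $X_n$ satisfies an LDP on $D$, it is regular, so
$X_n(\varepsilon_n)\approx X_n(0)$. Then
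$X_n(0)\big(e^{-\beta_n\tau_nY_n(0)}-1\big)$ is negligible. Since
$\beta_n\tau_n\to\beta\tau>0$ and $|Y_n|\le2$, the second factor is at
least $|Y_n(0)|/C$ in modulus. This is \eqref{eq:initial}.
\end{proof}

\appendix

\section{Appendix: large deviations for a perturbed integral equation}
\label{app}

We start from the classical moderate deviation principle for processes with
independent increments, due to Mogulskii \cite{Mo93}; see also
\cite{KuSc16}. The vector-valued form on the half-line is the special case
of \cite{De96} in which the bracket is deterministic.

\begin{theorem}\label{thm:levy}
Let $S$ be a centered compound Poisson process in $\bR^d$ with bounded
jumps, such that $S(1)$ has an invertible covariance matrix $\Sigma$. If
$r_n\to\infty$ and $r_n/N_n\to0$, then $(r_nN_n)^{-1/2}S(N_n\,\cdot)$
satisfies the LDP on $D$ with speed $r_n$ and rate function
\[
J(w)=\frac12\int_0^\infty\ip{\Sigma^{-1}\dot w(s)}{\dot w(s)}\,\dd s
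\]
for $w\in\AC$ with $w(0)=0$, and $J(w)=\infty$ otherwise.
\end{theorem}

The next lemma is the Freidlin--Wentzell argument, with an error term that
is controlled only up to an exit time.

\begin{lemma}\label{lem:transfer}
Let $V\in C^1(\bR^d,\bR^d)$ satisfy
$\ip{x-x'}{V(x)-V(x')}\le K|x-x'|^2$ for some $K\ge0$ and all $x,x'$. Let
$W_n$ satisfy the LDP of Theorem~\ref{thm:levy}. Let $\xi_n$ be processes
in $D$ such that $\xi_n(0)$ is exponentially tight and independent of
$W_n$, and
\[
\xi_n(t)=\xi_n(0)+\int_0^tV(\xi_n(s))\,\dd s+W_n(t)+R_n(t).
\]
Suppose that $\|R_n\|_{T_n}$ is negligible for all $T,L>0$, where
$T_n=T\wedge\inf\{t:|\xi_n(t)|\ge L\}$.
\begin{enumerate}[(a)]
\item The sequence $\xi_n$ is regular.
\item If $\xi_n(0)$ satisfies an LDP with rate function $I_0$, then $\xi_n$
satisfies the LDP on $D$ with rate function \eqref{eq:I} and
$\cL(x,v)=\frac12\ip{\Sigma^{-1}(v-V(x))}{v-V(x)}$.
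\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The solution map.} For $x\in\bR^d$ and $w\in D$ consider the equation
\[
\gamma(t)=x+\int_0^tV(\gamma(s))\,\dd s+w(t).
\]
For $\varphi=\gamma-w$ it reads $\dot\varphi=V(\varphi+w)$,
$\varphi(0)=x$, which has a unique local solution. Almost everywhere,
\[
\tfrac{\dd}{\dd t}|\varphi|^2\le(2K+1)|\varphi|^2+|V(w)|^2 .
\]
So the solution is global, and $\|\varphi\|_T$ is bounded in terms of $T$,
$|x|$ and $\|w\|_T$. Write $\gamma=\Gamma(x,w)$. If $(x_k,w_k)\to(x,w)$,
then $\|w_k\|_T$ is bounded and $w_k\to w$ almost everywhere. Gronwall's
lemma gives
\[
\|\varphi_k-\varphi\|_T\le
C\Big(|x_k-x|+\int_0^T|w_k-w|\,\dd s\Big)\to0 .
\]
Since $\varphi$ is continuous, $\varphi_k+w_k\to\varphi+w$ in $D$. Thus
$\Gamma$ is continuous.

\emph{Comparison.} The processes $\zeta_n=\Gamma(\xi_n(0),W_n)$ are
exponentially tight in $D$, hence regular. On the event
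$\{\|\zeta_n\|_T\le L-1\}$, both $\xi_n$ and $\zeta_n$ stay in the ball of
radius $L$ before $T_n$. Gronwall's lemma then gives
$\|\xi_n-\zeta_n\|_{T_n}\le C\|R_n\|_{T_n}$, with $C=C(T,L)$. If the
right-hand side is less than $1$, then $|\xi_n(T_n)|<L$, which forces
$T_n=T$. So, for $0<\delta<1$,
\[
\PR\big[\|\xi_n-\zeta_n\|_T>\delta\big]\le
\PR\big[\|\zeta_n\|_T>L-1\big]+\PR\big[C\|R_n\|_{T_n}>\delta\big].
\]
Letting $L\to\infty$ shows that $\|\xi_n-\zeta_n\|_T$ is negligible. This
proves (a).

\emph{Contraction.} In case (b), the pair $(\xi_n(0),W_n)$ satisfies the
LDP with rate function $I_0(x)+J(w)$. Hence $\zeta_n$, and with it $\xi_n$,
satisfies the LDP with rate function
$\inf\{I_0(x)+J(w):\Gamma(x,w)=\gamma\}$. The only pair with $w(0)=0$ and
$\Gamma(x,w)=\gamma$ is given by $x=\gamma(0)$ and
$w(t)=\gamma(t)-\gamma(0)-\int_0^tV(\gamma(s))\,\dd s$. This $w$ lies in
$\AC$ exactly when $\gamma$ does, so the infimum equals \eqref{eq:I}.
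\end{proof}

\end{document}
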